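\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\St}{S_{\mathrm{t}}}
\newcommand{\At}{A_{\mathrm{t}}}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\LIM}{LIM}

\newtheorem{mteo}{Theorem}
\newtheorem{mcoro}{Corollary}
\newtheorem{teo}{Theorem}[section]
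\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-injective Iterated Function Systems]{Non-injective Iterated Function Systems on the interval:\\ entropy and stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study iterated function systems (IFSs) formed by finitely many continuous maps of $[0,1]$, assuming no injectivity, piecewise monotonicity, or bounded variation. Under an injectivity condition, Matias and D\'iaz proved that if the target set has two points then almost every sequence is weakly hyperbolic and the Markov operator has a continuous attracting measure. We show that this conclusion holds if and only if the IFS is proximal, has zero fibre entropy, and has no stationary measure with atoms. There is a similar characterisation for recurrent IFSs.

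We also treat IFSs without weakly hyperbolic sequences. If the entropy is zero and no stationary measure has atoms, then the ergodic stationary measures correspond bijectively to the minimal sets, and the Markov operator is asymptotically stable exactly when each power of the IFS has only one minimal set.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the iterated function system $\mfF=\mathrm{IFS}(T_1,\dots,T_k)$ generated by arbitrary continuous maps of $I=[0,1]$, chosen at random according to a Bernoulli measure $\mfb$ on $\Sigma_k^+=\{1,\dots,k\}^{\mathbb N}$ with positive weights $p_1,\dots,p_k$. For uniform contractions there is a unique stationary measure, and it is attracting \cite{Hu}. Matias and D\'iaz \cite{MD} obtained a non-hyperbolic version of this fact using the set of \emph{weakly hyperbolic sequences}
$$
\St\eqdef\{\xi\in\Sigma_k^+\colon I_\xi \text{ is a point}\},
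\qquad
I_\xi\eqdef\bigcap_{n\ge0}T_{\xi_0}\circ\cdots\circ T_{\xi_n}(I).
$$
For $\xi\in\St$ one writes $I_\xi=\{\pi(\xi)\}$, and $\At\eqdef\pi(\St)$ is the \emph{target set}. Their result \cite[Theorem 4]{MD} assumes that $\At$ has at least two points and that all the maps are injective on a common invariant non-trivial closed interval. It concludes that $\mfb(\St)=1$ and that $\pi_*\mfb$ is a continuous attracting measure with support $\overline{\At}$. Our aim is to find exactly when this conclusion holds, and to describe the stationary measures also when $\St$ is empty.

Much of the related work depends on some form of injectivity. The splitting condition of Dubins and Freedman \cite{DF} concerns monotone maps, and its extension in \cite{DM} asks that two images of the phase space remain disjoint under further iteration. For random circle homeomorphisms, Malicet \cite{Ma} related ergodic stationary measures to minimal sets, convergence in law to aperiodicity, and synchronisation to proximality. His contraction theorem also covers injective interval maps. Barrientos and Malicet \cite{BM} obtain conclusions of this kind from negative Lyapunov exponents.

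The closest results for non-injective interval maps are in \cite{BOS,HOS}. Brofferio, Oppelmayer, and Szarek \cite{BOS} prove uniqueness results for piecewise monotone systems that are \emph{injective in mean}, that is, $\sum_ip_i\,\#T_i^{-1}(y)\le1$. They also show that uniqueness can fail without this condition. Hille, Oppelmayer, and Szarek \cite{HOS} assume that, with positive probability, the total variations of the maps $T_{\xi_0}\circ\cdots\circ T_{\xi_n}$ stay bounded. In the absence of finite invariant sets they deduce that distinct ergodic stationary measures on $(0,1)$ have disjoint supports.

We replace these conditions by the vanishing of the \emph{fibre entropy} $h(\mfF,\mfb)$, the usual topological entropy of a random dynamical system. Call the IFS \emph{diffuse} if none of its stationary measures has an atom. We prove the following.
\begin{itemize}
\item The conclusion of \cite[Theorem 4]{MD} holds if and only if the IFS is proximal, diffuse, and has zero entropy (Theorem~\ref{mt.iff}). Theorem~\ref{mt.recurrent} is a version for Markov measures, extending \cite[Theorems 5 and 6]{MD}.
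\item For a diffuse IFS with zero entropy, the ergodic stationary measures are in bijection with the minimal sets, and asymptotic stability is equivalent to a topological condition which is plainly necessary (Theorem~\ref{mt.structure}). Here $\St$ may be empty.
\item If $\overline{\At}$ is a non-trivial interval, then $\mfb(\St)=1$ if and only if the entropy is zero, with no hypothesis on atoms (Theorem~\ref{mt.atoms}).
\end{itemize}
For systems that are injective in mean, the entropy is zero and being diffuse just means having no finite invariant set. In general, atoms can occur without finite invariant sets; see \cite{GK} for smooth examples on the circle. Example~\ref{ex.atoms} shows that such atoms are a real obstruction to our first two theorems. We consider only finitely many maps and obtain no rates of convergence. The theorem of \cite{HOS} allows infinitely many maps, and also atoms, so it is not a special case of ours.

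The proofs use the action of the IFS on the space of subintervals. The main point is that an interval which survives random iteration cannot be covered twice, even approximately, without producing positive entropy.

Section~\ref{s.statement} contains the definitions and the statements. In Section~\ref{s.entropy} we give criteria for zero and for positive entropy. We use them in Section~\ref{s.mean} to control the mean length of the images of an interval. The main theorems are deduced in Section~\ref{s.stability}, and Section~\ref{s.examples} has examples showing the role of the hypotheses.

\section{Precise statement of results}\label{s.statement}

\subsection{IFSs with probabilities}
Throughout, $X\subset I$ is a finite union of disjoint non-trivial closed intervals and $T_1,\dots,T_k\colon X\to X$ are continuous. The main case is $X=I$; finite unions are needed for recurrent IFSs. For a word $w=w_0\dots w_{n-1}$ of length $|w|=n\ge0$ and for $\omega\in\Sigma_k^+$ put
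$$
T_w\eqdef T_{w_{n-1}}\circ\cdots\circ T_{w_0},\qquad T^n_\omega\eqdef T_{\omega_0\dots\omega_{n-1}}.
$$
The \emph{power} $\mfF^q$ is the IFS formed by the maps $T_w$ with $|w|=q$. A set $Y$ is \emph{invariant} if $T_i(Y)\subset Y$ for all $i$. A \emph{minimal set} is a non-empty closed invariant set containing no smaller one. The IFS is \emph{proximal} if $\inf_w|T_w(x)-T_w(y)|=0$ whenever $x$ and $y$ lie in the same component of $X$. If $X=I$ and $\St\neq\emptyset$, then the IFS is proximal.

The Markov operator is $\mfT\mu\eqdef\sum_ip_i\,T_{i*}\mu$, and its fixed probabilities are the \emph{stationary measures}. The IFS is \emph{asymptotically stable} if $\mfT^n\mu$ converges in the weak$*$ topology to the same limit for all probabilities $\mu$.

Let $s_n(\omega,\epsilon)$ be the largest cardinality of a subset of $X$ in which any two distinct points satisfy $|T^j_\omega(x)-T^j_\omega(y)|>\epsilon$ for some $0\le j<n$. The \emph{fibre entropy} with respect to a shift-invariant probability $\PP$ is (see \cite{Ki})
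$$
h(\mfF,\PP)\eqdef\sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac1n\int\log s_n(\omega,\epsilon)\,d\PP(\omega).
$$

\begin{mteo}\label{mt.iff}
For an $\mathrm{IFS}(T_1,\dots,T_k;\mfb)$ of continuous maps of $[0,1]$, these conditions are equivalent:
\begin{enumerate}
\item $\mfb(\St)=1$ and $\pi_*\mfb$ is continuous;
\item $\St\ne\emptyset$, the IFS is diffuse, and $h(\mfF,\mfb)=0$;
\item the IFS is proximal and diffuse, and $h(\mfF,\mfb)=0$.
\end{enumerate}
When they hold, the IFS is asymptotically stable and its stationary measure $\pi_*\mfb$ has support $\overline{\At}$.
\end{mteo}

The next theorem needs neither weakly hyperbolic sequences nor proximality.

\begin{mteo}\label{mt.structure}
Let $\mathrm{IFS}(T_1,\dots,T_k;\mfb)$ be a diffuse IFS on $X$ with $h(\mfF,\mfb)=0$.
\begin{enumerate}
\item The map $\mu\mapsto\supp\mu$ is a bijection from the ergodic stationary measures onto the minimal sets. Moreover, $\frac1n\sum_{j<n}\mfT^j\mu$ converges for every probability $\mu$.
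\item The IFS is asymptotically stable if and only if $\mfF^q$ has only one minimal set for every $q\ge1$.
\end{enumerate}
\end{mteo}

The hypotheses are easily verified in the following case.

\begin{mcoro}\label{mc.mean}
Suppose that an $\mathrm{IFS}(T_1,\dots,T_k;\mfb)$ on $[0,1]$ has no non-empty finite invariant set, and that $J$ is an invariant non-trivial closed interval with
$$
\sum_ip_i\,\#\big(T_i^{-1}(y)\cap J\big)\le1\quad\text{for all } y\in J.
$$
Then Theorem~\ref{mt.structure} applies to the restriction of the IFS to $J$. If also $\St\neq\emptyset$, then the conditions of Theorem~\ref{mt.iff} hold on $[0,1]$.
\end{mcoro}

This corollary contains \cite[Theorem 4]{MD}. Indeed, under the hypotheses of that theorem $\At$ is infinite \cite[Proposition 3.14]{MD}, and $\At$ lies in every non-empty closed invariant set.

When $\St\neq\emptyset$, only very special atoms can prevent $\mfb(\St)=1$. For a closed set $M\subset\mathbb R$, let $E(M)$ be the countable set of points of $M$ that are isolated in $M$ from at least one side.

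\begin{mteo}\label{mt.atoms}
Let $\mathrm{IFS}(T_1,\dots,T_k;\mfb)$ be an IFS on $[0,1]$ with $\St\ne\emptyset$, and suppose that no stationary measure is concentrated on $E(\overline{\At})$. Then
$$
\mfb(\St)=1\quad\Longleftrightarrow\quad h(\mfF,\mfb)=0.
$$
In particular, this equivalence holds whenever $\overline{\At}$ is a non-trivial interval.
\end{mteo}

\subsection{Recurrent IFSs}
Let $P=(p_{ij})$ be an irreducible transition matrix with stationary vector $(\bar p_i)$ and Markov measure $\PP^+$. The inverse measure is given by $\PP^-([a_0\dots a_n])=\PP^+([a_n\dots a_0])$. The Markov operator $\mfS$ of the recurrent IFS acts on probabilities on $\widehat X=I\times\{1,\dots,k\}$; it moves $(x,i)$ to $(T_j(x),j)$ with probability $p_{ij}$. For $\xi\in\St$ put $\varpi(\xi)\eqdef(\pi(\xi),\xi_0)$.

\begin{mteo}\label{mt.recurrent}
For a recurrent $\mathrm{IFS}(T_1,\dots,T_k;\PP^+)$ of continuous maps of $[0,1]$, these conditions are equivalent:
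\begin{enumerate}
\item $\PP^-(\St)=1$ and $\pi_*\PP^-$ is continuous;
\item $\St\cap\supp\PP^-\ne\emptyset$, no stationary measure of $\mfS$ has an atom, and $h(\mfF,\PP^+)=0$.
\end{enumerate}
When they hold, $\varpi_*\PP^-$ is the only stationary measure of $\mfS$, and $\mfS$ is asymptotically stable if $P$ is primitive.
\end{mteo}

\subsection{Preliminaries and notation}

\subsubsection{Weakly hyperbolic sequences}
We use three results from \cite{MD}.
\begin{itemize}
\item[(W1)] The set $\At$ is invariant and lies in every non-empty closed invariant set \cite[Section 3.2]{MD}.
\item[(W2)] If $\mfb(\St)=1$, then $\mfT^n\mu\to\pi_*\mfb$ for every probability $\mu$, and $\supp\pi_*\mfb=\overline{\At}$ \cite[Proposition 5.1]{MD}. The convergence goes back to Letac \cite{Le}.
\item[(W3)] If $\PP^-(\St)=1$, then $\varpi_*\PP^-$ is the only stationary measure of $\mfS$, and it attracts every probability if $P$ is primitive \cite[Theorem 5.5 and Proposition 5.8]{MD}.
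\end{itemize}
Write $|L|$ for the length of an interval $L$. For $X=I$, reversing words gives
\begin{equation}\label{e.reverse}
\int|T^n_\omega(I)|\,d\PP^+=\int|T_{\xi_0}\circ\cdots\circ T_{\xi_{n-1}}(I)|\,d\PP^-\ \searrow\ \int|I_\xi|\,d\PP^-.
\end{equation}
The limit is zero exactly when $\PP^-(\St)=1$. This includes the case $\PP^\pm=\mfb$.

\subsubsection{Minimal sets and stationary measures}
We write $\EE$ for integration with respect to $\mfb$, $\sigma$ for the shift, and $\mfU f\eqdef\sum_ip_i\,f\circ T_i$. The following standard facts hold for an IFS on any compact metric space; see \cite{Ki} for those on ergodicity.

Every non-empty closed invariant set contains a minimal set. Orbits are dense in a minimal set, so a closed invariant condition which holds at one of its points holds at all of them. If $f$ is upper semicontinuous and $f\le\mfU f$, then the set where $f$ is maximal is closed and invariant (the \emph{maximum principle}).

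For any probabilities $\nu_n$, the accumulation points of $\frac1n\sum_{j<n}\mfT^j\nu_n$ are stationary. A stationary measure satisfies $p_iT_{i*}\nu\le\nu$, so its support is invariant. Stationary measures decompose into ergodic ones, and each minimal set is the support of some ergodic stationary measure. If $\nu$ is ergodic, then $\mfb\times\nu$ is ergodic for the skew product $(\omega,y)\mapsto(\sigma\omega,T_{\omega_0}(y))$.

\subsubsection{The space of intervals}
Let $\cI$ be the space of non-empty closed subintervals of $X$, points included, with the Hausdorff distance $d_H$. It is compact, and the maps $T_i$ act continuously on $\cI$ and, diagonally, on $\cI^m$. We apply the facts above to these IFSs, with the same weights. The interval with endpoints $x,y$, in either order, is $\langle x,y\rangle$. The interior $\inte L$ and the boundary $\partial L$ are taken in $\mathbb R$. For a closed invariant set $M\subset X$, the family $\cI_M$ of intervals meeting $M$ is compact and invariant.

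\begin{lema}\label{l.interior}
For every stationary measure $\nu$ on $\cI_M$ there is a stationary measure $\mu$ on $M$ with
$$
\mu(E(M))\ge\nu\{L\colon |L|>0 \text{ and } L\cap M \text{ is finite}\}.
$$
Thus, if the IFS is diffuse, $L\cap M$ is infinite for $\nu$-almost every non-trivial $L$.
\end{lema}

\begin{proof}
Lift $\nu$ by $L\mapsto(L,\min(L\cap M))$ to the compact invariant set of pairs $(L,x)$ with $x\in L\cap M$. Averaging gives a stationary measure on this set with first marginal $\nu$. Let $\mu$ be its second marginal. If $|L|>0$ and $L\cap M$ is finite, then $L\cap M\subset E(M)$.
\end{proof}

Define $D(L)\eqdef\sup_w|T_w(L)|$. This function is lower semicontinuous and satisfies $D(T_i(L))\le D(L)$. Hence, in a compact invariant subset of $\cI^m$, the points minimising $D$ of a given coordinate form a non-empty compact invariant set.

\begin{lema}\label{l.compare}
Suppose that $(L',L)$ belongs to a minimal subset of $\cI^2$, that $L'\subset L$, and that $D(L')\ge D(L)$. Then $L'=L$.
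\end{lema}

\begin{proof}
Otherwise the inclusion is strict throughout the minimal set. By compactness the two lengths differ there by at least some $c>0$, and $D(L')\le D(L)-c$.
\end{proof}

\section{Entropy of IFSs on intervals}\label{s.entropy}

We first record two situations where the entropy vanishes. The rest of the section gives criteria for positive entropy, the main one being Proposition~\ref{p.fold}.

\subsection{Zero entropy}

\begin{lema}\label{l.zero}
If $X=I$ and $\PP^-(\St)=1$, then $h(\mfF,\PP^+)=0$.
\end{lema}

\begin{proof}
Partition $I$ into $R$ intervals of length at most $\epsilon$. If two orbits are more than $\epsilon$ apart at time $j$, then they lie in different cells and $|T^j_\omega(I)|>\epsilon$. Hence
$$
\log s_n(\omega,\epsilon)\le\log R\cdot\#\{j<n\colon|T^j_\omega(I)|>\epsilon\}.
$$
By \eqref{e.reverse}, the integral of the right-hand side is $o(n)$.
\end{proof}

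\begin{lema}\label{l.meaninj}
Suppose that $X$ is an interval and $\sum_ip_i\,\#T_i^{-1}(y)\le1$ for all $y\in X$. Then $h(\mfF,\mfb)=0$. If there is no non-empty finite invariant set, then the IFS is diffuse.
\end{lema}

\begin{proof}
By induction, $\EE\,\#(T^j_\omega)^{-1}(y)\le1$. Banach's formula $\Var(g)=\int\#g^{-1}(y)\,dy$ for the total variation gives $\EE\Var(T_\omega^j)\le1$. Comparing consecutive points of a separated set, we get $s_n(\omega,\epsilon)\le1+\epsilon^{-1}\sum_{j<n}\Var(T^j_\omega)$. So $\EE\log s_n\le\log(1+n/\epsilon)$.

The second assertion is proved as in \cite{BOS}. Suppose that a stationary measure $\mu$ has atoms, and let $A$ be the finite set of those of maximal mass $m$. For $y\in A$,
$$
m=\sum_ip_i\,\mu(T_i^{-1}(y))\le m\sum_ip_i\,\#T_i^{-1}(y)\le m.
$$
Thus $T_i^{-1}(A)\subset A$ for all $i$ and $\sum_ip_i\,\#T_i^{-1}(A)=\#A$. It follows that $T_i^{-1}(A)=A$, so $A$ is invariant.
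\end{proof}

\subsection{Horseshoes with random times}
The next lemma adapts the classical horseshoe argument for interval maps (see \cite{Ru}). The two branches are allowed to return at different random times.

\begin{lema}\label{l.horseshoe}
Let $U_0,U_1\in\cI$ be disjoint and let $w$ be a word, possibly empty. For $L\in\cI$ put
$$
\tau(L,\omega)\eqdef\inf\{n\ge0\colon T^n_\omega(L)\supset U_0\cup U_1\text{ and }\sigma^n\omega\text{ begins with }w\}.
$$
If $\EE\,\tau(T_w(U_a),\cdot)<\infty$ for $a=0,1$, then $h(\mfF,\mfb)>0$.
\end{lema}

\begin{proof}
Fix an integer $C>|w|+\max_a\EE\,\tau(T_w(U_a),\cdot)$. For $\alpha=\alpha_0\dots\alpha_{m-1}\in\{0,1\}^m$ define
$$
t_0=\tau(T_w(U_0),\omega),\qquad
t_{j+1}=t_j+|w|+\tau\big(T_w(U_{\alpha_j}),\sigma^{t_j+|w|}\omega\big).
$$
Each $t_j+|w|$ is a stopping time, so $\EE\,t_j\le C(j+1)$. The maps applied between the times $t_j$ and $t_{j+1}$ send $U_{\alpha_j}$ over $U_0\cup U_1$. Taking successive preimages, we find $x_\alpha\in X$ with $T_\omega^{t_j}(x_\alpha)\in U_{\alpha_j}$ for all $j<m$.

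The time $t_j$ depends only on $\omega$ and $\alpha_0,\dots,\alpha_{j-1}$. So if $\alpha$ and $\alpha'$ first differ at the index $j$, then they have the same $t_j$, and at that time the orbits of $x_\alpha$ and $x_{\alpha'}$ lie one in $U_0$ and the other in $U_1$.

Put $n=2Cm$, and let $\theta(\omega)$ be the proportion of words $\alpha$ with $t_{m-1}<n$. For $\epsilon<\operatorname{dist}(U_0,U_1)$ we have shown that $s_n(\omega,\epsilon)\ge2^m\theta(\omega)$. Markov's inequality gives $\EE\,\theta\ge1/2$, hence $\mfb\{\theta\ge1/4\}\ge1/4$. Therefore $\EE\log s_n\ge\frac14(m-2)\log2$, and $h(\mfF,\mfb)\ge(\log2)/(8C)$.
\end{proof}

\begin{lema}\label{l.kac}
Let $\nu$ be an ergodic stationary measure on $\cI$ and let $U_0,U_1\in\cI$ be disjoint. If each of the sets $\{L\subset U_0\}$, $\{L\subset U_1\}$, and $\mathcal A=\{L\supset U_0\cup U_1\}$ has positive $\nu$-measure, then $h(\mfF,\mfb)>0$.
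\end{lema}

\begin{proof}
Take $w$ empty and put $e(L)=\EE\,\tau(L,\cdot)$. Then $e=0$ on $\mathcal A$ and $e=1+\mfU e$ elsewhere. Kac's formula for the skew product reads $\int_{\mathcal A}(1+\mfU e)\,d\nu=1$. Thus $\{e<\infty\}$ is invariant up to a null set. As it contains $\mathcal A$, it has full measure. So each $U_a$ contains an interval $L$ with $e(L)<\infty$, and $e(U_a)\le e(L)$. Now apply Lemma~\ref{l.horseshoe}.
\end{proof}

\subsection{Minimal sets that fold}
In this subsection $\cM\subset\cI$ is a minimal set consisting of non-trivial intervals.

\begin{defi}
The set $\cM$ \emph{folds} if for every $\eta>0$ there are $L\in\cM$, closed intervals $U_0,U_1\subset L$ with disjoint interiors, and a word $w$ such that
$$
d_H(T_w(U_a),T_w(L))<\eta\quad\text{for }a=0,1.
$$
\end{defi}

\begin{prop}\label{p.fold}
If the IFS is diffuse and $\cM$ folds, then $h(\mfF,\mfb)>0$.
\end{prop}

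The difficulty is to turn approximate coverings into exact ones. Call $N\in\cI$ \emph{inner} if $N\subset\inte L$ for some $L\in\cM$. Call an invariant family $\cG\subset\cI$ \emph{returning} if for every inner interval $N$ there is a finite set of words $W$ such that each $G\in\cG$ satisfies $T_u(G)\supset N$ for some $u\in W$. For an inner interval $N$, the open sets
\begin{equation}\label{e.cover}
\cO_u(N)\eqdef\{L\in\cI\colon N\subset\inte T_u(L)\}
\end{equation}
cover $\cM$, by minimality. Hence $\cM$ itself is returning.

\begin{lema}\label{l.returning}
If the IFS is diffuse, then there are a returning family $\cG$, an inner interval $N_0$, and a word $v$ such that $T_v(N_0)$ contains an element of $\cG$.
\end{lema}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{p.fold}]
Choose $\eta>0$ such that each ball of radius $\eta$ in $\cI$ with centre in $\cM$ lies in some $\cO_u(N_0)$. Take $L,U_0,U_1,w$ for this $\eta$. Then there is a single word $u$ with $N_0\subset\inte T_{wu}(U_a)$ for $a=0,1$. This is an open condition. So, shrinking $U_0$ and $U_1$, we can assume that they are disjoint and that their convex hull $N$ is inner. For the word $w'=wuv$, both $T_{w'}(U_0)$ and $T_{w'}(U_1)$ contain an element $G\in\cG$.

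Let $W$ be the finite set associated to $\cG$ and $N$. Divide $\omega$ into blocks of length $\ell=|w'|+\max_{u'\in W}|u'|$. At the start of each block the current image of $G$ belongs to $\cG$. Given the past, with probability at least $(\min_ip_i)^\ell$ the block begins with a word $u'w'$ such that $T_{u'}$ sends this image over $N$. Hence the time $\tau(G,\cdot)$ of Lemma~\ref{l.horseshoe}, defined using $w'$, has finite mean. That lemma gives $h(\mfF,\mfb)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.returning}]
We can assume that $\cG=\cM$ does not work, that is,
\begin{equation}\label{e.star}
\text{no image $T_v(N)$ of an inner interval contains an element of $\cM$.}
\end{equation}
In particular, no element of $\cM$ lies in the interior of another.

\begin{claim}\label{c.endpoints}
$T_i(\partial L)=\partial T_i(L)$ for all $L\in\cM$ and all $i$.
\end{claim}

\begin{proof}
Otherwise there is $L_*\in\cM$ such that an endpoint of $T_i(L_*)$, say $c=\max T_i(L_*)$, is not in $T_i(\partial L_*)$. Write $c=T_i(y)$ with $y\in\inte L_*$. For all $L$ in a neighbourhood $\cO$ of $L_*$ in $\cM$, we have $y\in\inte L$ and $\max T_i(L)=c$.

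If $\min T_i(L)<\min T_i(L')$ for some $L,L'\in\cO$, choose $y'\in\inte L$ with $T_i(y')<\min T_i(L')$. Then $T_i(\langle y,y'\rangle)\supset T_i(L')$, contrary to \eqref{e.star}. So $T_i$ sends all the elements of $\cO$ onto one interval $L_1$.

An ergodic stationary measure $\nu$ on $\cM$ therefore has $\nu(\{L_1\})\ge p_i\nu(\cO)>0$. By the ergodic theorem, almost surely $T^j_\omega(L_1)=L_1$ for a set of times $j$ of density $\nu(\{L_1\})$. At these times, \eqref{e.star} shows that the two endpoints of $L_1$ are not both images of interior points of $L_1$. Thus $T_\omega^j(\partial L_1)$ meets $\partial L_1$. Averaging the iterates of the uniform measure on $\partial L_1$, we obtain a stationary measure giving positive mass to $\partial L_1$. This is impossible for a diffuse IFS.
\end{proof}

By the claim, the ordered pairs $(a,b)$ with $\langle a,b\rangle\in\cM$ form a compact invariant subset of $X^2$. Let $\cR$ be a minimal subset of it; it projects onto $\cM$. We call the elements of $\cR$ \emph{arrows}, with \emph{tail} $a$ and \emph{head} $b$.

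Two arrows are \emph{linked} if they point in the same direction and the interiors of their intervals meet. A \emph{class} is an equivalence class of the relation generated by linking. Nearby arrows are linked, so the classes are open in $\cR$. Hence they are compact and finite in number.

In a class of arrows pointing to the right, write $(a,b)\preceq(a',b')$ if $a\le a'$ and $b\le b'$. For arrows pointing to the left, reverse both inequalities. Since no element of $\cM$ lies in the interior of another, $\preceq$ is a total order on each class.

Fix a stationary measure $\nu$ with support $\cR$. Its two marginals are stationary, so they have no atoms. The same is true of the marginals of $T_{i*}\nu\le\nu/p_i$.

\begin{claim}\label{c.order}
Each $T_i$ maps each class into a class and preserves $\preceq$.
\end{claim}

\begin{proof}
For $\nu\times\nu$-almost every pair of arrows $(a,b),(a',b')$, the images under $T_i$ of their four endpoints are distinct. Such pairs are therefore dense in $\cR^2$. Suppose that such a pair is linked. By symmetry we can assume that $a<a'<b<b'$ and $T_i(a)<T_i(b)$. Claim~\ref{c.endpoints} gives
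\begin{equation}\label{e.between}
T_i(a')\in\langle T_i(a),T_i(b)\rangle,\qquad T_i(b)\in\langle T_i(a'),T_i(b')\rangle.
\end{equation}
Hence $T_i(a)<T_i(a')<T_i(b)<T_i(b')$, and the images are linked. Now being linked is an open condition, and the class of the image of an arrow is locally constant. So the images of any two linked arrows lie in one class, which proves the first assertion.

If $(a,b)\preceq(a',b')$ are linked, then \eqref{e.between} still holds. As the images point in the same direction, they are in the same order. For two arbitrary arrows of a class, take a shortest chain of linked arrows joining them. If $r\preceq r'\preceq r''$ and $r,r''$ are linked, then $r'$ is linked to both. Consequently a chain that reverses its order at some step can be shortened. So a shortest chain is monotone, and the second assertion follows.
\end{proof}

We now use a squeezing argument in the spirit of \cite{DF}. Let $r_0$ be the least element of some class, and let $\mathcal C$ be any class. By minimality, some word sends the greatest element of $\mathcal C$ as close as we wish to $r_0$, and so into the class of $r_0$. By Claim~\ref{c.order}, it sends all of $\mathcal C$ at least as close to $r_0$ in each coordinate. Since the orbit of $r_0$ is dense, the whole class $\mathcal C$ can be sent into any neighbourhood of any arrow.

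Let $\cG$ consist of the intervals that contain the tail of one arrow and the head of an arrow of the same class. It is invariant by Claim~\ref{c.order}. Given an inner interval $N$ and a class, the previous paragraph provides a word sending all its tails to one side of $N$ and all its heads to the other. As there are finitely many classes, $\cG$ is returning.

Finally, since the marginals of $\nu$ have no atoms, an arbitrarily small open subset of $\cR$ contains three arrows with distinct tails and distinct heads. If, say, they point to the right, then after labelling
$$
a''<a<a'<b''<b<b'.
$$
The interval $N_0=[a',b'']$ is inner and belongs to $\cG$. Take $v$ empty.
\end{proof}

\section{Mean length of the images of an interval}\label{s.mean}

Throughout this section the IFS is diffuse and $h(\mfF,\mfb)=0$. By Proposition~\ref{p.fold}, no minimal set of non-trivial intervals folds. We study the continuous functions
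$$
\psi_n(L)\eqdef\frac1n\sum_{j<n}\EE\,|T^j_\omega(L)|,\qquad L\in\cI.
$$

\subsection{Mean equicontinuity}
The next result is a form of mean equicontinuity. A single interval map with zero entropy is known to be mean equicontinuous on each orbit closure \cite{LOYZ}.

\begin{teo}\label{t.mean}
The functions $\psi_n$ converge uniformly on $\cI$ to a continuous function $\psi$ with $\mfU\psi=\psi$. In particular, $\sup_n\psi_n(L)\to0$ as $|L|\to0$.
\end{teo}

\begin{proof}
Let $\LIM$ denote the limit along a fixed free ultrafilter on $\mathbb N$, and put
$$
\nu_L\eqdef\LIM_n\frac1n\sum_{j<n}\mfT^j\delta_L,\qquad
\psi(L)\eqdef\LIM_n\psi_n(L)=\int|L'|\,d\nu_L(L').
$$
The measure $\nu_L$ is stationary and $\mfU\psi=\psi$. The function $\psi$ is monotone under inclusion, and $\psi(L\cup L')\le\psi(L)+\psi(L')$ if $L$ meets $L'$. For an ergodic stationary measure $\nu$ on $\cI$, the ergodic theorem gives
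\begin{equation}\label{e.birkhoff}
\psi(L)=\int|L'|\,d\nu(L')\quad\text{for $\nu$-almost every }L.
\end{equation}

It is enough to prove that
\begin{equation}\label{e.small}
\psi(L)\to0\quad\text{as }|L|\to0.
\end{equation}
Indeed, monotonicity and subadditivity then show that $\psi$ is continuous. By \eqref{e.birkhoff}, the continuous function $g(L)=|L|-\psi(L)$ has zero integral for every stationary measure. Hence $\psi_n-\psi=\frac1n\sum_{j<n}\mfU^jg$ tends to zero uniformly.

Let $B(x,r)$ be the intersection of $[x-r,x+r]$ with the component of $X$ containing $x$, and put $\phi(x)=\inf_{r>0}\psi(B(x,r))$. This function is upper semicontinuous, and $\phi\le\mfU\phi$ because the maps are continuous. If $\phi\equiv0$, compactness gives \eqref{e.small}.

Suppose instead that $\epsilon=\max\phi>0$. By the maximum principle, $\phi=\epsilon$ on a minimal set $M\subset X$. This set is infinite, since the IFS is diffuse, and
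\begin{equation}\label{e.large}
\psi(L)\ge\epsilon\quad\text{whenever }\inte L\cap M\ne\emptyset.
\end{equation}
We will construct a minimal set that folds.

Let $\mathcal E$ be the set of ergodic stationary measures on $\cI_M$ that are carried by non-trivial intervals. Every other ergodic stationary measure on $\cI_M$ is carried by points. By Lemma~\ref{l.interior}, \eqref{e.birkhoff}, and \eqref{e.large}, each $\nu\in\mathcal E$ satisfies $\int|L|\,d\nu\ge\epsilon$.

\begin{claim}\label{c.delta}
There is $\delta>0$ such that $|L|\ge\delta$ for all $\nu\in\mathcal E$ and $L\in\supp\nu$.
\end{claim}

\begin{proof}
Otherwise there are $\nu_j\in\mathcal E$ and $L_j\in\supp\nu_j$ such that $L_j\to\{x\}$ with $x\in M$, and $\nu_j\to\nu$. The measure $\nu$ is stationary and $\int|L|\,d\nu\ge\epsilon$. By Lemma~\ref{l.interior}, some $L_*\in\supp\nu$ contains infinitely many points of $M$. Choose disjoint closed intervals $U_0,U_1\subset\inte L_*$ whose interiors meet $M$. The open set $\{L\colon U_0\cup U_1\subset\inte L\}$ has positive $\nu_j$-measure for large $j$.

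Since $M$ is minimal, there are words $u_0,u_1$ with $T_{u_a}(x)\in\inte U_a$. For large $j$, the interval $T_{u_a}(L_j)\in\supp\nu_j$ lies in $\inte U_a$, so $\nu_j\{L\subset U_a\}>0$. Lemma~\ref{l.kac} gives positive entropy, a contradiction.
\end{proof}

Consider the compact invariant set
$$
\cL\eqdef\{L\in\cI_M\colon|T_w(L)|\ge\delta\text{ for all }w\}.
$$
By the claim, each stationary measure on $\cI_M$ is carried by $\cL$ together with the points. As lengths are at most $1$, \eqref{e.large} gives
\begin{equation}\label{e.mass}
\nu_L(\cL)\ge\epsilon\quad\text{whenever }\inte L\cap M\neq\emptyset.
\end{equation}
In particular $\cL\neq\emptyset$. Let $\cM$ be a minimal set consisting of minimisers of $D$ on $\cL$. By Lemma~\ref{l.interior}, some $L\in\cM$ contains infinitely many points of $M$. Take $m>1/\epsilon$ disjoint closed intervals $L_1,\dots,L_m\subset L$ whose interiors meet $M$.

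The measure $\LIM_n\frac1n\sum_{j<n}\mfT^j\delta_{(L,L_1,\dots,L_m)}$ is carried by the orbit closure of this tuple, and its marginals include $\nu_{L_1},\dots,\nu_{L_m}$. By \eqref{e.mass}, with positive probability two of the last $m$ coordinates lie in $\cL$ simultaneously. So, after relabelling, the orbit closure of $(L,L_1,L_2)$ meets $\cM\times\cL\times\cL$.

Take a point $(L',L_1',L_2')$ of a minimal subset of this intersection. For $a=1,2$ we have $L_a'\subset L'$ and, by the choice of $\cM$, $D(L'_a)\ge D(L')$. Lemma~\ref{l.compare} gives $L_1'=L_2'=L'$. Thus $\cM$ folds. This contradiction proves \eqref{e.small} and the theorem.
\end{proof}

\subsection{Proximal IFSs}

\begin{prop}\label{p.proximal}
If the IFS is also proximal, then $\psi\equiv0$.
\end{prop}

\begin{proof}
Otherwise, by the maximum principle, there is a minimal set $\cM_0$ of non-trivial intervals. Again we will find a minimal set that folds.

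A pair of intervals is \emph{nested} if one contains the other. Call a minimal set $\cM\subset\cI$ \emph{indecomposable} if every minimal set of pairs $(A,B)\in\cI^2$ with $A\cup B\in\cM$ contains a nested pair.

\begin{claim}\label{c.indecomposable}
There is an indecomposable minimal set of non-trivial intervals.
\end{claim}

\begin{proof}
If $\cM_0$ is not indecomposable, there is a minimal set $\cQ_0$ of non-nested pairs $(A,B)$ with $A\cup B\in\cM_0$. In each such pair, $B$ contains exactly one endpoint of $A\cup B$. The set
$$
\cP\eqdef\{(A,B,C)\in\cI^3\colon(A,B)\in\cQ_0,\ C\cup B=A\cup B\}
$$
is non-empty, compact, and invariant, and its third coordinates are non-trivial. Let $\cP_0$ be a minimal set consisting of minimisers of $D(C)$ on $\cP$. Let $\cM$ be its projection to the third coordinate, which is a minimal set.

Consider a minimal set $\cQ$ of pairs with union in $\cM$. Take a point $(A,B,C_1,C_2)$ of a minimal subset of the non-empty compact invariant set defined by
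$$
(C_1,C_2)\in\cQ,\qquad(A,B,C_1\cup C_2)\in\cP_0.
$$
The condition $C_a\cap B\ne\emptyset$ is closed and invariant. By proximality it holds somewhere on this minimal subset, and hence everywhere on it. One of $C_1,C_2$, say $C_1$, contains the endpoint of $A\cup B$ that is not in $B$. As $C_1$ meets $B$, we get $(A,B,C_1)\in\cP$, and therefore $D(C_1)\ge D(C_1\cup C_2)$. By Lemma~\ref{l.compare}, $C_1=C_1\cup C_2$. Thus $\cM$ is indecomposable.
\end{proof}

Let $\cM$ be as in the claim, and fix $L\in\cM$ and $\eta>0$. By proximality and compactness, there are words $w_j$ such that $T_{w_j}(L)\to L'\in\cM$ and the images of both endpoints of $L$ converge to one point $z\in L'$. Put $L^-=[\min L',z]$ and $L^+=[z,\max L']$. The orbit closure of $(L^-,L^+)$ contains a nested pair. So for some word $v$ and one of the two signs, say $+$,
$$
d_H(T_v(L^+),T_v(L'))<\eta.
$$
Cut $L$ into two intervals $U_0^j,U_1^j$ at a point where $T_{w_j}|_L$ is maximal. Every accumulation point of $T_{w_j}(U^j_a)$ contains $L^+$ and is contained in $L'$. Hence, for large $j$,
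$$
d_H(T_{w_jv}(U_a^j),T_{w_jv}(L))<\eta\quad\text{for }a=0,1.
$$
So $\cM$ folds, a contradiction.
\end{proof}

\section{Asymptotic stability on measures}\label{s.stability}

We now prove the results stated in Section~\ref{s.statement}.

\subsection{Proofs of Theorems~\ref{mt.iff} and \ref{mt.atoms} and of Corollary~\ref{mc.mean}}

\begin{proof}[Proof of Theorem~\ref{mt.iff}]
Assume (1). By (W2), $\pi_*\mfb$ is the only stationary measure, so the IFS is diffuse. Lemma~\ref{l.zero} then gives (2), and (2) clearly implies (3).

Assume (3). Proposition~\ref{p.proximal} gives $\psi(I)=0$, so $\mfb(\St)=1$ by \eqref{e.reverse}. The measure $\pi_*\mfb$ is stationary by (W2), and hence continuous. The last assertion of the theorem is (W2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt.atoms}]
One implication is Lemma~\ref{l.zero}. For the other, suppose that $\mfb(\St)<1$ and put $M=\overline{\At}$. By \eqref{e.reverse}, any accumulation point of $\frac1n\sum_{j<n}\mfT^j\delta_I$ has an ergodic component $\nu$ on $\cI_M$ carried by non-trivial intervals.

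By Lemma~\ref{l.interior} and the hypothesis on $E(M)$, some $L_*\in\supp\nu$ contains infinitely many points of $M$. Its interior contains two points of $\At$, and hence two disjoint intervals of the form $U_a=T_{u_a}(I)$. Stationarity gives $\nu\{L\subset U_a\}>0$. So $h(\mfF,\mfb)>0$ by Lemma~\ref{l.kac}.

If $\overline{\At}$ is a non-trivial interval, then $E(\overline{\At})$ has two points. By (W1) it cannot contain the support of a stationary measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mc.mean}]
The first assertion is Lemma~\ref{l.meaninj}. If $\St\ne\emptyset$, then the restriction to $J$ is proximal, so $\EE|T^n_\omega(J)|\to0$ by Theorem~\ref{mt.iff} and \eqref{e.reverse}. By (W1), $\At$ is an infinite subset of $J$, so $T_u(I)\subset J$ for some word $u$. This word occurs in almost every sequence. Hence $\EE|T_\omega^n(I)|\to0$ and $\mfb(\St)=1$. The stationary measure $\pi_*\mfb$ is carried by $J$, so it is continuous.
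\end{proof}

\subsection{Proof of Theorem~\ref{mt.structure}}

\subsubsection{Ergodic measures and minimal sets}
Put $A_nf=\frac1n\sum_{j<n}\mfU^jf$. If $f$ is Lipschitz and $x,y$ lie in the same component, then
$$
|A_nf(x)-A_nf(y)|\le\Lip(f)\,\psi_n(\langle x,y\rangle).
$$
By Theorem~\ref{t.mean}, the sequence $(A_nf)$ is equicontinuous. The mean ergodic theorem \cite[Section 2.1]{Kr} says that averages of a linear contraction converge as soon as they have a convergent subsequence. So $A_nf$ converges uniformly to a continuous function $f^*$. This gives the convergence of the averages in item (1).

If $\mu$ is ergodic, then $f^*=\int f\,d\mu$ almost everywhere, and hence on $\supp\mu$. Any stationary measure $\mu'$ carried by $\supp\mu$ satisfies $\int f\,d\mu'=\int f^*d\mu'=\int f\,d\mu$, so $\mu'=\mu$. Since each minimal set is the support of an ergodic stationary measure, $\supp\mu$ is minimal, and item (1) follows.

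\subsubsection{Eigenvalues}
The next lemma excludes behaviour like that of an irrational rotation.

\begin{lema}\label{l.roots}
Let $f\colon X\to\mathbb C$ be continuous and non-zero. If $\mfU f=\lambda f$ and $|\lambda|=1$, then $\lambda$ is a root of unity.
\end{lema}

\begin{proof}
Normalise so that $\max|f|=1$. Since $|f|\le\mfU|f|$, we have $|f|=1$ on a minimal set $M$. Strict convexity of the disc gives $f\circ T_i=\lambda f$ on $M$ for all $i$.

Take a Lipschitz function $f_1$ with $\|f-f_1\|<1/8$. For $x,y\in L\in\cI$ and every $j$,
$$
|f(x)-f(y)|=|\mfU^jf(x)-\mfU^jf(y)|\le\tfrac14+\Lip(f_1)\,\EE|T^j_\omega(L)|.
$$
Averaging over $j$, we find $\gamma>0$ such that $f$ varies by at most $1/2$ on every interval $L$ with $\psi(L)<\gamma$.

Suppose that $\lambda$ is not a root of unity. Then $f(M)$ is infinite, so $f|_M$ is not locally constant. Choose $x,y\in M$ with $f(x)\ne f(y)$ and $\psi(\langle x,y\rangle)<\gamma$. The number $|f(T_w(x))-f(T_w(y))|$ does not depend on $w$. So the intervals in the orbit closure of $\langle x,y\rangle$ meet $M$ and have lengths bounded away from zero.

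Let $\mathcal N$ be the set of minimisers of $\psi$ in this orbit closure. It is compact and invariant, and $\psi<\gamma$ on it. The union of its elements is compact and invariant and has finitely many components. Some power $T_1^q$ maps one of these components into itself, and so has a fixed point $z$ there. Take $L\in\mathcal N$ containing $z$, and take $x'\in L\cap M$. Both $z$ and $T_1^{qn}(x')$ lie in $T_1^{qn}(L)\in\mathcal N$, so
$$
|\lambda^{qn}f(x')-f(z)|\le1/2\quad\text{for all }n.
$$
This is impossible, because the numbers $\lambda^{qn}f(x')$ are dense in the unit circle.
\end{proof}

\subsubsection{Asymptotic stability}
If $\mfF^q$ has two minimal sets, then the limits of $\mfT^{qn}\delta_x$ for points $x$ in the two sets cannot agree. So the condition in item (2) is necessary.

Assume now that it holds, and let $f$ and $\lambda$ be as in Lemma~\ref{l.roots}. Then $\mfU^qf=f$ for some $q$. By the maximum principle for $\mfF^q$, the sets where $\operatorname{Re}f$ is maximal and where it is minimal both contain the unique minimal set of $\mfF^q$. The same is true for $\operatorname{Im}f$. So $f$ is constant.

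Put $\rho(x,y)=\psi(\langle x,y\rangle)$ if $x,y$ lie in the same component of $X$, and $\rho(x,y)=1$ otherwise. This is a continuous pseudometric. Since $\langle T_i(x),T_i(y)\rangle\subset T_i(\langle x,y\rangle)$,
\begin{equation}\label{e.nonexp}
\sum_ip_i\,\rho(T_i(x),T_i(y))\le\rho(x,y).
\end{equation}
Each set $Z(x)=\{y\colon\rho(x,y)=0\}$ is a closed interval with $\psi(Z(x))=0$. Collapsing these intervals gives a compact metric space $(\bar X,\rho)$, on which the maps $T_i$ act continuously. By \eqref{e.nonexp}, $\mfU$ does not increase $\rho$-Lipschitz constants. Hence its orbits in $C(\bar X)$ are relatively compact.

We use the Jacobs--de Leeuw--Glicksberg theorem \cite{dLG}, \cite[Section 2.4]{Kr} in the following form. If a linear contraction of a complex Banach space has relatively norm-compact orbits, then the space is the direct sum of the closed span of the eigenvectors with unimodular eigenvalues and the subspace of vectors whose orbits tend to zero. In our case the first summand consists of the constants. Thus, fixing a stationary measure $\mu$ on $X$,
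\begin{equation}\label{e.quotient}
\mfU^ng\to\int g\,d\mu\quad\text{uniformly, for every }g\in C(\bar X).
\end{equation}

It remains to pass from $\bar X$ to $X$. Let $f\colon X\to\mathbb R$ be Lipschitz and put $g_N(x)=\max_{Z(x)}\mfU^Nf$. This function is upper semicontinuous on $\bar X$, so it is a decreasing limit of continuous functions on $\bar X$. As $\mfU^Nf\le g_N$, \eqref{e.quotient} gives
$$
\limsup_{n\to\infty}\,\max_X\mfU^nf\le\int g_N\,d\mu
\le\int f\,d\mu+\Lip(f)\int\EE|T^N_\omega(Z(x))|\,d\mu(x).
$$
The average of the last integral over $N<m$ is $\int\psi_m(Z(x))\,d\mu(x)$, which tends to zero by Theorem~\ref{t.mean}. Hence $\limsup_n\max_X\mfU^nf\le\int f\,d\mu$. Applying this also to $-f$, we see that $\mfU^nf\to\int f\,d\mu$ uniformly. This proves Theorem~\ref{mt.structure}. \qed

\subsection{Proof of Theorem~\ref{mt.recurrent}}
The implication (1)$\Rightarrow$(2) and the last assertion follow from Lemma~\ref{l.zero} and (W3).

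Assume (2). We use the standard representation of a Markov chain by independent random maps. For each self-map $\kappa$ of $\{1,\dots,k\}$ with $\hat p_\kappa\eqdef\prod_ip_{i\kappa(i)}>0$, define
$$
\widehat T_\kappa(x,i)\eqdef(T_{\kappa(i)}(x),\kappa(i)).
$$
Identify $\widehat X$ affinely with $k$ disjoint subintervals of $I$ of equal length. The maps $\widehat T_\kappa$ with the weights $\hat p_\kappa$ form an IFS with probabilities. Its Markov operator is $\mfS$, so it is diffuse.

Under this IFS, all the points of $I\times\{i\}$ are driven by the same random sequence $\omega^{(i)}\in\Sigma_k^+$. The laws $\PP_i$ of these sequences satisfy $\sum_i\bar p_i\PP_i=\PP^+$, so $\PP_i\le\PP^+/\bar p_i$. Up to rescaling $\epsilon$, a separated subset of $\widehat X$ has at most $\sum_is_n(\omega^{(i)},\epsilon)$ points. The logarithm of this sum has mean at most
$$
\log k+\sum_i\bar p_i^{-1}\int\log s_n(\omega,\epsilon)\,d\PP^+=o(n).
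$$
So the new IFS has zero entropy.

Take $\xi\in\St\cap\supp\PP^-$. The words $w=\xi_n\dots\xi_0$ are admissible for $P$, and $|T_w(I)|\to0$. By irreducibility, each of them can be reached from any state by an admissible word. Hence the new IFS is proximal.

Proposition~\ref{p.proximal} now gives $\frac1n\sum_{j<n}\int|T^j_\omega(I)|\,d\PP_i\to0$ for each $i$. By \eqref{e.reverse}, $\PP^-(\St)=1$. The measure $\varpi_*\PP^-$ is stationary by (W3), so neither it nor $\pi_*\PP^-$ has atoms. \qed

\section{Examples}\label{s.examples}

\begin{example}[A diffuse IFS with $\St\neq\emptyset$ and an exact threshold]\label{ex.threshold}
Let
$$
T_1(x)=x/3,\qquad T_2(x)=(x+1)/3,\qquad T_3(x)=1-|2x-1|.
$$
The constant sequence $\bar1$ belongs to $\St$.

This IFS is diffuse for all weights. Indeed, let $x$ be an atom of a stationary measure. By Poincar\'e recurrence, for every word $u$ there is a word $v$ with $T_{uv}(x)=x$. For $u=1$ this reads $\pm2^a3^{-c}x+r=x$ with $c\ge1$ and $r\in\mathbb Q$, so $x$ is rational. Then one of $T_1(x),T_2(x)$ has denominator divisible by $3$. On such numbers, $T_3$ preserves the power of $3$ in the denominator, while $T_1$ and $T_2$ increase it. So for a suitable $u$ the orbit can never return to $x$, a contradiction.

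Put $\chi=p_3\log2-(1-p_3)\log3$. If $\chi\le0$, the products of the Lipschitz constants have lower limit zero almost surely, and $\mfb(\St)=1$. Conversely, if $\mfb(\St)=1$, then $q_n=\mfb\{1/2\in T^n_\omega(I)\}$ tends to $\pi_*\mfb(\{1/2\})=0$. We have
$$
\EE\log|T^{n+1}_\omega(I)|\ge\EE\log|T^n_\omega(I)|+\chi-q_n\log2,
$$
and lengths are at most $1$, so $\chi\le0$. By Theorem~\ref{mt.iff}, the entropy is zero exactly when $p_3\le\log3/\log6$. In particular, the entropy condition cannot be removed from that theorem.
\end{example}

\begin{example}[Excluding finite invariant sets is not enough]\label{ex.atoms}
Write each $x\in(0,1]$ as $x=2^{-n}(1-t/2)$, with an integer $n\ge0$ and $t\in[0,1)$. Consider, with equal weights, the continuous maps
$$
T_1(x)=x/2,\qquad T_2(x)=1-2^{-n-2}\sqrt{\min\{t,1-t\}},\qquad T_2(0)=1.
$$
The orbit of $0\in\At$ is the closed set $C=\{0\}\cup\{2^{-n}\colon n\ge0\}$. By (W1), $\At=C$ and there is no non-empty finite invariant set. Each power $\mfF^q$ has only one minimal set, because all its minimal sets contain $0$.

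The entropy is zero. Indeed, $T_2(I)\subset[3/4,1]$, and every composition is monotone on $[3/4,1]$. Let $j_0$ be the time just after the first use of $T_2$. The number of itineraries of length $m$ with respect to a partition of $I$ into $R$ intervals is at most $R^{j_0}(1+mR)$, and $\EE\,j_0<\infty$.

For $0<t\le1/2$ put $s=-\log_2t\ge1$. In the coordinates $(n,s)$,
$$
T_1(n,s)=(n+1,s),\qquad T_2(n,s)=(0,\,n+1+s/2).
$$
For the random orbit $(n_j,s_j)$ of $(0,1)$ we get $\EE\,n_j\le1$ and $\EE\,s_{j+1}\le\frac34\EE\,s_j+1$, so $\EE\,s_j\le4$. The laws of this orbit are therefore tight in $I\setminus C$, and there is a stationary measure giving no mass to $C$. The set $C$ carries another one.

So $\mfb(\St)\neq1$, and both items of Theorem~\ref{mt.structure} fail. Thus ``diffuse'' cannot be replaced by ``without finite invariant sets'' in Theorems~\ref{mt.iff} and \ref{mt.structure}, and the hypothesis on $E(\overline{\At})$ is needed in Theorem~\ref{mt.atoms}.
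\end{example}

\begin{example}[Other phase spaces]
An irrational rotation shows that item (2) of Theorem~\ref{mt.structure} is false on the circle. On $[0,1]^2$ consider, with equal weights, the injective maps
$$
T_1(x,y)=(x/2,\,y/2),\qquad T_2(x,y)=((x+1)/2,\,\sqrt y).
$$
Here $\St\ne\emptyset$, and the entropy is zero because both coordinates move monotonically. The IFS is diffuse, since the first marginal of each stationary measure is Lebesgue measure. The segment $\{y=0\}$ carries a stationary measure. The coordinate $s=-\log_2y$ is sent to $s+1$ or $s/2$, so, as in Example~\ref{ex.atoms}, there is a second stationary measure on $\{y>0\}$. Hence Theorems~\ref{mt.iff} and \ref{mt.structure} do not extend to the square.
\end{example}

\end{document}
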